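\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Golod ideals via syzygies]{Golodness of powers and of Koszul ideals by induction on syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Ahangari Maleki's theorems on the Golod property of powers of ideals, their integral closures, and Koszul ideals. The Poincar\'e series is read off from the long exact sequences in Koszul homology for the syzygies of the residue field. Golod's theorem and Massey operations are not used, and no resolution is constructed. The argument also removes a hypothesis: every proper Koszul ideal of any regular local ring is Golod.
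\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\n,k)$ be a regular local ring of dimension $d$, or a polynomial ring in $d$ variables over $k$ with its graded maximal ideal. In the second case all ideals are graded. Let $I$ be a proper ideal, let $e$ be the embedding dimension of $R=S/I$, and let $K$ be the Koszul complex on a minimal generating set of the maximal ideal of $R$. The ring $R$, and also the ideal $I$, is called \emph{Golod} if
\begin{equation}\label{golod}
\sum_{j\geq 0}\dim_k\Tor^R_j(k,k)\,t^j=\frac{(1+t)^e}{1-t\sum_{i>0}\dim_kH_i(K)\,t^i}.
\end{equation}
By a result of Serre, the right side is always a coefficientwise upper bound for the left; see \cite{Av} for background.

Herzog, Welker and Yassemi \cite{HWY} proved that $I^m$ is Golod for $m\gg0$. For graded ideals in characteristic zero, Herzog and Huneke \cite{HH} obtained this for every $m\geq2$. Ahangari Maleki \cite{A} gave a bound that is valid in all characteristics. Write $\rho(I)$ for the least positive integer such that the natural maps
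\[
\Tor^S_i(S/I^r,k)\longrightarrow\Tor^S_i(S/I^{r-1},k)
\]
vanish for all $i>0$ and all $r>\rho(I)$.

\begin{thm}[{\cite[Theorem 1.1]{A}}]\label{powers}
For every proper ideal $I$ of $S$, the number $\rho(I)$ is finite. Moreover:
\begin{enumerate}
\item If $m>\rho(I)$, then every ideal $J$ with $I^{2m-2}\subseteq J\subseteq I^m$ is Golod. This applies to $J=I^m$.
\item If $m\geq\max\{2d,\rho(I)+d\}$, then the integral closure $\overline{I^m}$ is Golod.
\end{enumerate}
\end{thm}

The second main result of \cite{A} extends the theorem of Herzog, Reiner and Welker \cite{HRW} that componentwise linear ideals are Golod. It concerns the maps $\upsilon^S_i(I)\colon\Tor_i^S(\n I,k)\to\Tor_i^S(I,k)$ induced by inclusion.

\begin{thm}\label{koszul}
Let $I$ be a proper ideal of $S$ with $\upsilon_i^S(I)=0$ for all $i$.
\begin{enumerate}
\item The ideal $I$ is Golod.
\item Every ideal $L$ with $I^2\subseteq L\subseteq\n I$ is Golod. This applies to $L=IJ$ for any proper ideal $J\supseteq I$.
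\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{A}, where part (1) has the extra hypothesis $I\subseteq\n^2$.

The proofs in \cite{A} depend on Golod's theorem \cite{G}: one exhibits a trivial Massey operation on $K$, and that theorem builds from it the minimal resolution of $k$. The same route is taken in \cite{HH,HWY} and in the recent paper \cite{LV}. Our purpose is to show that both steps can be skipped. A telescoping sum reduces \eqref{golod} to a vanishing statement about the Koszul homology of each syzygy of $k$ (Lemma \ref{count}). We verify that statement by passing from one syzygy to the next. This is done in Proposition \ref{square}, which gives Theorems \ref{powers} and \ref{koszul}(2), and in Proposition \ref{mult}, which gives Theorem \ref{koszul}(1). Apart from basic facts on Koszul complexes, the only outside result needed for the two theorems is the Brian\c{c}on--Skoda theorem. As in \cite{A}, it serves only to make Theorem \ref{powers}(2) a case of Theorem \ref{powers}(1).

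The connection between syzygies and the Golod property goes back to the work of Levin \cite{Lev} and Lescot \cite{Les} on Golod modules; see \cite[Section 5.3]{Av}. Lemma \ref{count} belongs to that circle of ideas, and we claim no novelty for it. The papers \cite{CDE,KM} describe syzygies and their Koszul complexes over rings already known to be Golod. What we add are the two inductions, which go in the opposite direction.

\section{Syzygies and vanishing of maps of $\Tor$}

In the graded case, localization at $\n$ changes none of the homology modules and maps above, and it commutes with products and integral closure. We therefore take $S$ to be local from now on.

Let $(R,\m,k)$ be a Noetherian local ring, and let $K$ be the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\m$. For an $R$-module $M$, put $K(M)=K\otimes_RM$ and write $H(M)$ for its homology. The functor $K(-)$ is exact, $\m H(M)=0$, and $H_0(M)=M/\m M$. We identify $M$ with $K_0(M)$. The exterior algebra $K$ acts on $K(M)$, and $\partial(zy)=\pm z\,\partial y$ when $z\in K$ is a homogeneous cycle.

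The \emph{syzygies} of $k$ are the modules $M_0=k,M_1,M_2,\dots$ given by exact sequences
\begin{equation}\label{syz}
0\longrightarrow M_{j+1}\longrightarrow F_j\longrightarrow M_j\longrightarrow0,
\qquad M_{j+1}\subseteq\m F_j,
\end{equation}
where $F_j$ is free of rank $b_j=\dim_k\Tor^R_j(k,k)$. In an inductive step we write $M,F,M'$ for $M_j,F_j,M_{j+1}$, and
\[
\pi\colon K(F)\longrightarrow K(M)
\]
for the induced surjection. Its kernel is $K(M')$.

\begin{lem}\label{count}
Suppose that $zM\subseteq\partial K(M)$ for every cycle $z\in K$ of positive degree and every syzygy $M$ of $k$. Then $R$ is Golod.
\end{lem}

\begin{proof}
Set $h=\sum_{i>0}\dim_kH_i(K)\,t^i$ and $p_j=\sum_{i\geq0}\dim_kH_i(M_j)\,t^i$. The map $H(F_j)\to H(M_j)$ is bijective in degree $0$, and by hypothesis it is zero in positive degrees. So its kernel has Hilbert series $b_jh$, and its cokernel has Hilbert series $p_j-b_j$. The long exact sequence of \eqref{syz} gives $tp_{j+1}=tb_jh+p_j-b_j$, that is,
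\[
(1-th)\,b_j=p_j-tp_{j+1}.
\]
Multiplying by $t^j$ and summing over $j$ yields $(1-th)\sum_jb_jt^j=p_0=(1+t)^e$.
\end{proof}

The next statement is \cite[Lemma 2.1]{A}. The choice of cycles in the first paragraph of the proof is taken from there, and goes back to Rossi and \c{S}ega \cite[Lemma 1.2]{RS}. The induction that follows replaces the appeal to Golod's theorem.

\begin{prop}\label{square}
Let $J$ and $L$ be proper ideals of $S$ with $L^2\subseteq J\subseteq L$. If $\Tor^S_i(S/J,k)\to\Tor^S_i(S/L,k)$ is zero for all $i>0$, then $J$ is Golod.
\end{prop}

\begin{proof}
Put $R=S/J$. The case $i=1$ gives $J\subseteq\n L\subseteq\n^2$, so $H(-)=\Tor^S(-,k)$ on $R$-modules. Let $Z$ be the module of cycles of $K$ with coefficients in $L/J$. Then $Z\cdot Z=0$. By hypothesis $H_i(L/J)\to H_i(R)$ is onto for $i>0$, so every cycle of $K$ of positive degree lies in $Z+\partial K$.

We show that each syzygy $M$ of $k$ has the following property.
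\begin{itemize}
\item[$(*)$] There is a graded $R$-submodule $U\subseteq K(M)$ that contains all cycles and satisfies $ZU\subseteq\partial U$.
\end{itemize}
Elements of degree $0$ are cycles, so $M\subseteq U$. Thus $(*)$ implies $(Z+\partial K)M\subseteq\partial K(M)$, and Lemma \ref{count} applies.

For $M=k$ take $U=K(k)$; here $ZU=0$. Given $U$ for $M$, put
\[
P=\pi^{-1}(U),\qquad U'=(ZP+\partial P)\cap K(M').
\]
Since $ZU\subseteq\partial U$, each element of $ZP$ differs from one of $\partial P$ by an element of $\ker\pi$. In other words, $ZP\subseteq\partial P+U'$. As $Z\cdot Z=0$, we get
\[
ZU'\subseteq Z\,\partial P=\partial(ZP)\subseteq\partial U'.
\]

It remains to see that $U'$ contains each homogeneous cycle $c$ of $K(M')$. Since $K(F)$ is a direct sum of copies of $K$, we can write $c=a+\partial b$ with $a\in ZF\subseteq ZP$ and $b\in K(F)$. (In degree $0$, use $M'\subseteq\m F=\partial K_1(F)$.) Then
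\[
\partial\pi(b)=-\pi(a)\in ZU\subseteq\partial U.
\]
So $\pi(b)$ differs from an element of $U$ by a cycle, and hence lies in $U$. Therefore $b\in P$ and $c\in U'$.
\end{proof}

\section{Golodness of powers and their integral closures}

Theorem \ref{powers} now follows by the same choices of ideals as in \cite{A}. For the finiteness of $\rho(I)$ we use the Koszul homology of the Rees algebra, following \cite{HWY}. Let $K^S$ denote the Koszul complex on a regular system of parameters of $S$. The Brian\c{c}on--Skoda theorem \cite{LS,LT} states that, if $d\geq1$, then
\begin{equation}\label{BS}
\overline{I^{r+d-1}}\subseteq I^r\qquad\text{for every ideal $I$ of $S$ and every $r\geq1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{powers}]
The module $\bigoplus_rH(I^rK^S)=\bigoplus_r\Tor^S(I^r,k)$ is finitely generated over the Noetherian ring $\bigoplus_{r\geq0}I^r$. So for large $r$ its $r$th component is spanned by classes $[az]$, where $a\in I$ and $z$ is a cycle of $I^{r-1}K^S$. Such a class maps to $a[z]=0$ in $\Tor^S(I^{r-1},k)$. Since $\Tor^S_i(S/J,k)\cong\Tor^S_{i-1}(J,k)$ naturally for proper ideals $J$ and $i>0$, the number $\rho(I)$ is finite.

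(1) Note that $m\geq2$. The surjection $S/J\to S/I^{m-1}$ factors through $S/I^m$, so it induces zero on $\Tor^S_i(-,k)$ for $i>0$. Apply Proposition \ref{square} with $L=I^{m-1}$.

(2) If $d=0$, the quotient ring is the field $k$, which is Golod. Otherwise put $r=m-d+1$. Then $r>\rho(I)$ and $2r-2\geq m$. By \eqref{BS} we have $I^{2r-2}\subseteq\overline{I^m}\subseteq I^r$, and (1) applies.
\end{proof}

\section{Golodness of Koszul ideals and of products}

We keep the notation of Section 2 and use the following standard fact:
\begin{equation}\label{linear}
\text{if $u\in K$ has positive degree and $\partial u\in\m^2K$, then $u\in\m K$.}
\end{equation}
Indeed, in the usual basis of $K$, indexed by subsets of $\{1,\dots,e\}$, the coefficient of $\partial u$ at $B$ is $\sum_{i\notin B}\pm x_iu_{B\cup\{i\}}$, and the $x_i$ are linearly independent modulo $\m^2$.

For an $R$-module $M$, let $\mu_M\colon\m\otimes_RM\to M$ be the multiplication map.

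\begin{prop}\label{mult}
If $\mu_\m\colon\m\otimes_R\m\to\m$ induces zero on Koszul homology, then $R$ is Golod.
\end{prop}

\begin{proof}
We show that $H(\mu_M)=0$ for every syzygy $M$ of $k$. This suffices by Lemma \ref{count}: a cycle $z\in K$ of positive degree lies in $\m K=K(\m)$ by \eqref{linear}, so for $f\in M$ the element $zf$ is the image of the cycle $z\otimes f$ of $K(\m\otimes_RM)$.

We have $\mu_k=0$. Assume that $H(\mu_M)=0$, and let $c\in K(\m M')$ be the image of a cycle of $K(\m\otimes_RM')$. Since $M'\subseteq\m F$ and $\mu_{\m F}$ is a direct sum of copies of $\mu_\m$, we have $c=\partial u$ for some $u\in K(\m F)$. Thus $u$ defines a cycle with coefficients in $\m F/\m M'\cong\m\otimes_RM$, and $\mu_M$ sends this cycle to $\pi(u)$. By assumption $\pi(u)=\partial\pi(v)$ for some $v\in K(F)$. Then $u-\partial v$ lies in $K(M')$, and its boundary is $c$. Hence $H(\mu_{M'})=0$.
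\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
The hypothesis says that
\begin{equation}\label{hyp}
\Tor^S_i(S/\n I,k)\longrightarrow\Tor^S_i(S/I,k)\quad\text{is zero for all $i>0$.}
\end{equation}

(1) Put $R=S/I$. Choose a regular system of parameters of $S$ whose first $e$ members lift minimal generators of $\m$ and whose other members lie in $I$. Let $K'\subseteq K^S$ be the Koszul complex on the first $e$. As the other parameters vanish in $R$, the complex $K=K'/IK'$ is a direct summand of $K^S/IK^S$.

The map $\mu_\m$ factors as $\m\otimes_R\m\to\n^2/\n I\to\m$. By Proposition \ref{mult}, it is enough to show that the second map induces zero on Koszul homology. A cycle in $K_i(\n^2/\n I)$ is represented by some $y\in\n^2K'_i$ with $\partial y\in\n IK'$. Its image $\bar y\in\m^2K_i$ is a boundary in $K^S/IK^S$: this is clear for $i=0$, and it is \eqref{hyp} for $i>0$. Hence $\bar y=\partial u$ for some $u\in K_{i+1}$, and $u\in K(\m)$ by \eqref{linear}.

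(2) We argue as in \cite{A}. The surjection $S/L\to S/I$ factors through $S/\n I$. So by \eqref{hyp}, Proposition \ref{square} applies to the ideals $I^2\subseteq L\subseteq I$. For the last assertion, note that $I\subseteq J\subseteq\n$ gives $I^2\subseteq IJ\subseteq\n I$.
\end{proof}

An ideal $I$ is called \emph{Koszul} if $\bigoplus_j\n^jI/\n^{j+1}I$ has a linear resolution over $\bigoplus_j\n^j/\n^{j+1}$. By a theorem of \c{S}ega \cite[Theorem 3.2]{Se}, such an ideal satisfies $\upsilon^S_i(\n^jI)=0$ for all $i,j\geq0$. Theorem \ref{koszul}(1) therefore has the following consequence. In \cite[Corollary 4.4 and Theorem 4.7]{A}, the case $j=0$ is proved when $I\subseteq\n^2$ or $S$ contains a field.

\begin{cor}
If $I$ is a proper Koszul ideal of $S$, then $\n^jI$ is Golod for every $j\geq0$. \qed
\end{cor}

\end{document}
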